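\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}

\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\TT{{\mathbb T}}
\def\cL{{\mathscr L}}
\def\cB{{\mathscr B}}
\def\cH{{\mathcal H}}

\begin{document}

\title{Unipotent flows in $\mathcal{H}(1,1)$ without entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Calta--Wortman classification of ergodic
horocycle-invariant probability measures on the eigenform loci in $\cH(1,1)$.
The pigeonhole principle takes the place of entropy. We use no classification
of the measures on moduli space that are invariant under $SL(2,\RR)$ or its
upper triangular subgroup.
\end{abstract}

\maketitle

\section{Introduction}

We first describe the submanifolds of $\cH(1,1)$ that carry our measures. We then
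state the theorem of Calta and Wortman \cite{CW}, and compare our proof with the
earlier ones. Background on translation surfaces can be found in \cite{BSW}, and
on Ratner's theorems in \cite{Mor}.

\subsection{Eigenform loci in $\cH(1,1)$}

A surface in $\cH(1,1)$ has genus two and two singularities of angle $4\pi$, which
we label $p$ and $q$. The group $G=SL(2,\RR)$ acts on the stratum. Put
$$u^t=\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad
a^t=\begin{pmatrix}e^t&0\\0&e^{-t}\end{pmatrix},\qquad
v^t=\begin{pmatrix}1&0\\t&1\end{pmatrix},$$
and let $U=\{u^t\}$ and $A=\{a^t\}$. Forgetting the labels amounts to dividing by
$-I\in G$. Ergodic measures lift to ergodic measures, so nothing is lost by keeping
the labels.

For $w\in\RR^2$, let $wM$ be the surface obtained from $M$ by moving $p$ in a
straight line by $w$, with $q$ and the absolute periods held fixed. The map
$(w,M)\mapsto wM$ is defined and smooth on an open set, small vectors compose by
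addition, and
$$g(wM)=(gw)(gM)\qquad (g\in G)$$
whenever either side is defined \cite[\S4]{BSW}. Let $X\cong\RR$ be the group of
horizontal vectors, and let $I_M$ be the open interval of those $x\in X$ for which
$xM$ is defined. On the set where $I_M=X$, the group $X$ acts as a flow that
commutes with $U$ and is normalized by $A$.

Throughout, $\cL$ is one of the submanifolds called $\cL_m$ in \cite{CW}. It
consists of the surfaces in $\cH(1,1)$ of a fixed area that are eigenforms for the
real quadratic order of a fixed nonsquare discriminant. We need four basic
properties, due to Calta \cite{Ca} and McMullen \cite{Mc1,Mc2}.

\begin{itemize}
\item[(L1)] $\cL$ is closed, and is preserved by $G$ and by the maps $M\mapsto wM$.
For $M\in\cL$, the map $(g,w)\mapsto gwM$ is a diffeomorphism from a neighborhood
of $(1,0)$ in $G\times\RR^2$ onto a neighborhood of $M$ in $\cL$.
\item[(L2)] A surface in $\cL$ with a closed horizontal saddle connection is a
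union of horizontal cylinders. (This is complete periodicity.)
\item[(L3)] For $M\in\cL$, the period map $H_1(M;\ZZ)\to\RR^2$ is injective. (Its
image spans $\RR^2$ and is a module over the order, so it has rank four.)
\item[(L4)] $\cL$ carries an ergodic $G$-invariant probability measure $\nu$ with a
smooth positive density.
\end{itemize}

\subsection{Statement of the theorem}

\begin{defn}
A measure on $\cL$ is \emph{horizontally invariant} if $I_M=X$ almost everywhere and
$X$ preserves it. It is \emph{saddle connection free} if almost every surface has no
horizontal saddle connection, closed or not.
\end{defn}

\begin{theorem}[Calta--Wortman]\label{T:main}
Let $\mu$ be an ergodic $U$-invariant Borel probability measure on $\cL$. Suppose
that $\mu$ is $A$-invariant, or is not horizontally invariant, or is saddle
connection free. Then one of the following holds.
\begin{itemize}
\item[(i)] $\mu=\nu$, which is the only ergodic $G$-invariant probability measure
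with support $\cL$.
\item[(ii)] $\mu$ is arclength on a periodic $U$-orbit.
\item[(iii)] For some $x\in X$, the measure $x_*\mu$ is the Haar measure $\nu_{10}$
on the closed $G$-orbit of the regular decagon.
\item[(iv)] There is an $x\in X$ which, for almost every $M$, is an endpoint of $I_M$
and the holonomy of a saddle connection from $p$ to $q$. The measure $\mu$ is
invariant under the natural action of $x^{-1}Gx$.
\end{itemize}
\end{theorem}

{\em Remark.} In (iv), $xM$ is the surface obtained by collapsing the saddle
connection. It lies in $\cH(2)$ or consists of two tori joined at a point. In the
first case $x^{-1}$ has three branches, so the natural action is by the threefold
cover of $G$, as in \cite{BSW}. It is defined in Section~\ref{s:collapse}. In
\cite{CW}, (iv) is phrased in terms of the ``support'' of $\mu$. There the word
stands for a set of full measure obtained from ergodicity. It cannot mean the closed
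support, on which a saddle connection may break into shorter ones.

{\em Remark.} The proof also shows that without the three alternative hypotheses
there is just one further case, first described in \cite{BSW}:
\begin{itemize}
\item[(v)] $\mu$ is horizontally invariant, and is the area measure on a compact
$UX$-orbit of surfaces that are unions of horizontal cylinders.
\end{itemize}

\subsection{Ingredients of the proof}

All proofs start from Ratner's shearing argument, which was brought to translation
surfaces by Eskin, Marklof and Morris \cite{EMM}. It yields invariance under $X$ or
under a conjugate of $A$, and the main work comes afterwards. Calta and Wortman treat
the second case with the entropy method of Margulis and Tomanov \cite{MT} and
McMullen's classification of $G$-invariant measures \cite{Mc2}. For the first case
they prove an ergodic theorem for $UX$ and compare averages over nearby orbits.
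Bainbridge, Smillie and Weiss \cite{BSW} refine this outline. The shortest account we
know is that of Chaika, Weiss and Ygouf \cite[\S3]{CWY}, for saddle connection free
measures. It quotes both steps: the theorem of Eskin and Mirzakhani \cite{EM} for the
second case, and \cite[\S6]{CW} or \cite{SSWY} for the first.

We prove both steps directly. If $\mu$ is not $X$-invariant, shearing confines a set
of large measure to $O(e^{2t})$ thin boxes. We take the heaviest box, apply $a^{-t}$,
and stack $e^{2t}$ of its $U$-translates. This puts a definite amount of mass within
$O(e^{-t})$ of a single $G$-orbit, and in the limit on the orbit itself
(Section~\ref{S:notX}). If $\mu$ is $X$-invariant, one application of Fubini's theorem
finds a point that is generic for both $\mu$ and $\nu$ (Section~\ref{S:UX}).

Several ideas are borrowed. Counting boxes against the expansion of $U$ is the volume
count that underlies the entropy inequality. Covering arguments of this type go back
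to Ratner \cite{Ra1}. One appears in Solan's announcement \cite{So}, where it is used
to reach a contradiction, and shearing is carried out there on short time windows, as
it is here. What we add is that in $\cL$ the count is sharp up to a constant, so that
it produces the closed orbit. Section~\ref{S:UX} is a form of Margulis's thickening
argument, which is also behind \cite{Ra2}, \cite[\S6]{CW} and \cite{SSWY}. The
geometric constructions of Section~\ref{S:saddle} are standard; see \cite{BSW,Mc2}.

Besides (L1)--(L4), we quote the following four results. In them $\widehat G$ is $G$
or a connected finite cover of $G$, and $U$ is lifted to $\widehat G$.

\begin{itemize}
\item[(A)] (Minsky--Weiss \cite[Theorems H2 and 6.3]{MW}.) For every $\varepsilon>0$
there is a compact subset of $\cL$ that has measure greater than $1-\varepsilon$ for
every saddle connection free $U$-invariant probability measure.
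\item[(B)] (Moore \cite{Moo}.) An ergodic $\widehat G$-invariant probability measure is
ergodic for $U$.
\item[(C)] (Dani \cite{Da}, Ratner \cite{Ra1,Ra2}.) Let $\Gamma<\widehat G$ be discrete.
An ergodic $U$-invariant probability measure on $\widehat G/\Gamma$ is either arclength
on a periodic orbit, or $\widehat G$-invariant. In the latter case $\Gamma$ is a lattice.
\item[(D)] (McMullen \cite{Mc3}.) A lattice surface in $\cH(1,1)$ that does not cover a
torus lies, up to scale, in the $G$-orbit of the regular decagon.
\end{itemize}

Statement (C) for a finite cover follows from the case of $G$: an invariant lift of Haar
measure is absolutely continuous, so it is Haar measure by (B). Statement (D) serves
only to name the closed orbit in (iii).

\section{Horizontal saddle connections}\label{S:saddle}

Fix an ergodic $U$-invariant probability measure $\mu$ on $\cL$. A surface $M$ is
\emph{generic} for $\mu$ if the distribution of $u^tM$, with $t$ uniform in $[0,T]$,
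converges weakly to $\mu$ as $T\to\infty$. Almost every surface is generic.

The flow $U$ preserves horizontal saddle connections and their holonomies. By ergodicity
there are three cases: almost every surface has a closed one, almost every surface has
one but no closed one, or $\mu$ is saddle connection free. This section settles the
first two.

\subsection{First case: twisting cylinders}

\begin{proposition}\label{P:tori}
If almost every surface has a closed horizontal saddle connection, then {\rm(ii)} or
{\rm(v)} holds.
\end{proposition}

\begin{proof}
Choose such a surface $M$ that is generic. By (L2) it is a union of horizontal cylinders,
with circumferences $\ell_i$ and heights $h_i$. Twisting the cylinders defines an immersion
$$\varphi:\TT=\prod_i\RR/\ell_i\ZZ\longrightarrow\cH(1,1),\qquad \varphi(th)=u^tM,$$
where $h=(h_i)$. It is affine in period coordinates and does not change the vertical
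component of any period. The line $\RR h$ equidistributes in a subtorus $\TT'$. Hence
$\varphi(\TT')\subseteq\cL$, and $\mu$ is the image of Haar measure on $\TT'$.

By (L1), a tangent vector to $\cL$ is a pair $(\zeta,w)\in\mathfrak{sl}_2(\RR)\times\RR^2$.
If it fixes the vertical components of all periods, then the second row of $\zeta$ vanishes
and $w$ is horizontal, so it is tangent to $UX$. Thus $\dim\TT'\le2$. If $\dim\TT'=1$, we
have (ii). If $\dim\TT'=2$, then $d\varphi$ takes some vector $e$ tangent to $\TT'$ to the
generator of $X$. Since $\varphi$ is affine, $\varphi(z+se)=(s,0)\varphi(z)$ for all
$z\in\TT'$ and $s\in\RR$. This gives (v).
\end{proof}

\subsection{Second case: collapsing a saddle connection}\label{s:collapse}

Horizontal translation is given by a surgery. For $0\ne x\in X$, let $\sigma_1,\sigma_2$ be
the two segments of length $|x|$ that leave $p$ in the direction of $x$. Suppose that they
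meet no further singularity. Cut along them, and glue the upper side of each to the lower
side of the other. Then $p$ becomes two regular points, the far endpoints merge into a
singularity, and the resulting surface is $xM$. In particular, $I_M=X$ when $M$ has no
horizontal saddle connection.

Let $\cB$ be the space whose points are the unordered pairs of flat tori, together with the
surfaces in $\cH(2)$ on which one of the three separatrices in the direction of $-x$ has been
chosen. A full rotation permutes these separatrices cyclically. So the connected threefold
cover $\widehat G$ of $G$ acts on $\cB$, with discrete stabilizers.

\begin{proposition}\label{P:collapse}
If almost every surface has a horizontal saddle connection but no closed one, then {\rm(ii)}
or {\rm(iv)} holds.
\end{proposition}

\begin{proof}
The finite set of holonomies of horizontal saddle connections from $p$ to $q$ is almost
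everywhere constant. Let $x$ be a shortest element. For almost every $M$, the surgery defines
$(sx)M$ for $0\le s<1$, and this surface has a saddle connection with holonomy $(1-s)x$. So
$x$ is an endpoint of $I_M$.

We define $xM\in\cB$ by performing the same surgery at $s=1$. If only one $\sigma_i$ ends at
$q$, the other ends at a regular point, and the two endpoints merge into a point of angle
$6\pi$. The result lies in $\cH(2)$. Two of its separatrices in the direction of $-x$ run
along the seams, and we choose the third. If both $\sigma_i$ end at $q$, they form a simple
closed curve with period zero, which separates $M$ by (L3). The surgery closes up each side
with all cone angles equal to $2\pi$, so the result is a pair of tori.

In both cases $M$ is recovered by cutting along the seams and regluing, and the seams are
determined by $xM$ and $x$ (up to translation, on the tori). So $M\mapsto xM$ is an injective,
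$U$-equivariant Borel map from a conull set to $\cB$.

This map preserves absolute periods. By (L1), the absolute period maps of surfaces in $\cL$
lie in countably many $G$-orbits in $\mathrm{Hom}(\ZZ^4,\RR^2)$. Absolute periods are local
coordinates on $\cB$, so each period map is realized by at most countably many points of $\cB$.
Hence $x_*\mu$ is carried by countably many $\widehat G$-orbits, and by ergodicity by one.

Now apply (C). If $x_*\mu$ is carried by a periodic orbit, so is $\mu$. Otherwise $x_*\mu$ is
$\widehat G$-invariant. Then, for each $g\in\widehat G$, the map $M\mapsto x^{-1}(g(xM))$ is
defined almost everywhere and preserves $\mu$. This is the action in (iv).
\end{proof}

\section{Transverse divergence of generic points}\label{S:transverse}

From now on $\mu$ is saddle connection free, so $X$ acts on a conull set. The measures
$$\mu_t=(a^{-t})_*\mu$$
are also $U$-invariant and saddle connection free. We fix two compact subsets of $\cL$:
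\begin{itemize}
\item by (A), a set $K$ with $\mu_t(K)>3/4$ for all $t$;
\item by Egorov's theorem, a set $C$ of generic points with $\mu(C)>3/4$, on which the
convergence to $\mu$ is uniform.
\end{itemize}
Subtracting two ergodic averages gives the following property of $C$.
\begin{itemize}
\item[$(*)$] Let $M_k\in C$ and $T_k\to\infty$. Let $J_k$ be intervals such that $T_k^{-1}J_k$
converges to a bounded nondegenerate interval in $(0,\infty)$. Then the distribution of
$u^tM_k$, with $t$ uniform in $J_k$, converges to $\mu$.
\end{itemize}

For $\xi=(r,s,c,x,y)\in\RR^5$ write
$$[\xi]M=u^ra^sv^c\,(x,y)\,M.$$
By (L1), $\xi$ is a system of coordinates near $M$. By compactness there is a $\delta>0$ such
that $\xi\mapsto[\xi]N$ is defined and injective on $[-4\delta,4\delta]^5$ for every $N\in K$.

The next lemma is Ratner's shearing argument.

\begin{lemma}\label{l:shear}
Let $M_k$ and $M_k'=[\xi_k]M_k$ lie in $C$, where $\xi_k=(r_k,s_k,c_k,x_k,y_k)\to0$ and
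$(c_k,y_k)\ne(0,0)$.
\begin{itemize}
\item[(a)] If $c_k/y_k\to0$, then $\mu$ is $X$-invariant.
\item[(b)] If $y_k/c_k\to x_0\in\RR$, then $(x_0)_*\mu$ is $A$-invariant.
\end{itemize}
\end{lemma}

\begin{proof}
Pass to a subsequence so that $(c_k,y_k)/\|(c_k,y_k)\|$ tends to a unit vector $(\gamma,\beta)$.
Fix $0<\tau<1$, and put
$$T_k=\frac{\tau}{\|(c_k,y_k)\|},\qquad \theta_k(t)=\frac{e^{2s_k}t}{1-c_kt}-r_k.$$
Multiplying matrices and using $u^t(wM)=(u^tw)(u^tM)$, we get
\begin{equation}\label{e:shear}
u^{\theta_k(t)}M_k'=a^{s_k}
\begin{pmatrix}(1-c_kt)^{-1}&0\\ c_k&1-c_kt\end{pmatrix}
(x_k+ty_k,\,y_k)\;u^tM_k .
\end{equation}

For each fixed small $\varepsilon>0$, property $(*)$ applies to $M_k$ with the intervals
$J_k=[T_k,(1+\varepsilon)T_k]$, and to $M_k'$ with the intervals $\theta_k(J_k)$. By a diagonal
argument, both conclusions remain true when $\varepsilon=\varepsilon_k$ tends to $0$ slowly
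enough. With this choice, $c_kt\to\tau\gamma$ and $y_kt\to\tau\beta$ uniformly for $t\in J_k$.
In particular $\theta_k'$ tends uniformly on $J_k$ to the constant $(1-\tau\gamma)^{-2}$. So if
$t$ is uniform in $J_k$, both $u^tM_k$ and $u^{\theta_k(t)}M_k'$ converge in distribution to $\mu$.

Define $s$ by $e^{-s}=1-\tau\gamma$. In \eqref{e:shear}, the product of the two matrices tends to
$a^s$ and the vector tends to $(\tau\beta,0)$, uniformly on $J_k$. The map $(g,w,N)\mapsto gwN$ is
continuous on its open domain, which contains $(a^s,(\tau\beta,0),N)$ for $\mu$-almost every $N$.
By the continuous mapping theorem,
$$N\longmapsto a^s(\tau\beta,0)N \quad\text{preserves }\mu.$$

In case (a) we have $\gamma=0$ and $\beta=\pm1$. So $s=0$, and the vectors $(\tau\beta,0)$ with
$0<\tau<1$ generate $X$. In case (b) we have $\gamma\neq0$ and
$\tau\beta=x_0\tau\gamma=x_0(1-e^{-s})$, so the map above is $x_0^{-1}a^sx_0$. As $\tau$ varies,
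$s$ runs over an interval, and the corresponding elements $a^s$ generate $A$.
\end{proof}

\section{Stabilizer does not contain $X$: the decagon}\label{S:notX}

In this section we assume that $\mu$ is not $X$-invariant.

\begin{defn}
Let $t\ge0$. A Borel set is \emph{$t$-thin} if any two of its points satisfy $M'=[\xi]M$ with
$$|r|,|s|,|x|\le\delta\qquad\text{and}\qquad |c|,|y|\le\delta e^{-2t}.$$
Let $n(t)$ be the least number of $t$-thin sets that cover $C$.
\end{defn}

\begin{lemma}\label{l:cover}
There is an $R$ with $n(t)\le Re^{2t}$ for all $t\geq 0$. If $n(t)$ is unbounded, then
$(x_0)_*\mu$ is $A$-invariant for some $x_0\in X$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:shear}(a), there are $\Lambda\ge1$ and $0<\delta_1\le\delta$ such that
\begin{equation}\label{e:lip}
|y|\le\Lambda|c|\qquad\text{whenever }M,\,[\xi]M\in C\text{ and }\|\xi\|_\infty\le\delta_1.
\end{equation}

Consider two points $M=gwM_0$ and $M'=g'w'M_0$ in a small coordinate box about a point $M_0$,
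where $g=u^ra^sv^c$ and $g'=u^{r'}a^{s'}v^{c'}$. Then
$$M'=g'g^{-1}\,\big(g(w'-w)\big)\,M,$$
and the lower left entry of $g'g^{-1}$ is $e^{-s-s'}(c'-c)$. So if the box is small enough, the
coordinates of $M'$ relative to $M$ are at most $\delta_1$ in size, and the third of them is at
most $2|c'-c|$.

Cover $C$ by finitely many such boxes, independently of $t$. Slice each box into $O(e^{2t})$ slabs
on which $c$ varies by at most $\delta e^{-2t}/(2\Lambda)$. By \eqref{e:lip}, each slab meets $C$ in
a $t$-thin set. This proves the first claim.

If no $(x_0)_*\mu$ is $A$-invariant, then by \eqref{e:lip} and Lemma~\ref{l:shear}(b) we may decrease
$\delta_1$ so that $c=0$, and hence $y=0$, for every pair in \eqref{e:lip}. No slicing is then needed,
and $n(t)$ is bounded.
\end{proof}

For $N\in K$ and $0\le t\le\infty$, let
$$P_t(N)=\{\,[\xi]N \;:\; |r|\le4\delta,\ \ |s|,|c|\le\delta,\ \ |x|,|y|\le\delta e^{-t}\,\}.$$
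As $t\to\infty$, these sets shrink to $P_\infty(N)$, a compact piece of the orbit $GN$.

\begin{lemma}\label{l:stack}
For each $t\ge0$ there is an $N_t\in K$ with
$$\mu_t\big(P_t(N_t)\big)\ge\frac{e^{2t}}{2\,n(t)}.$$
\end{lemma}

\begin{proof}
We have $\mu(C\cap a^tK)>1/2$. So some $t$-thin set $E\subseteq a^tK$ has $\mu(E)\ge1/(2n(t))$.
Pick $M\in E$ and put $N_t=a^{-t}M\in K$. Since
$$a^{-t}[r,s,c,x,y]M=[e^{-2t}r,\;s,\;e^{2t}c,\;e^{-t}x,\;e^{t}y]N_t,$$
the set $a^{-t}E$ lies in the part of $P_t(N_t)$ where $|r|\le\delta e^{-2t}$.

The flow $U$ translates the coordinate $r$ and fixes the other four. Hence the sets
$$u^{3j\delta e^{-2t}}a^{-t}E,\qquad j\in\ZZ,\quad 0\le j\le e^{2t},$$
lie in $P_t(N_t)$, and they are disjoint by the choice of $\delta$. There are at least $e^{2t}$ of
them, and each has $\mu_t$-measure $\mu(E)$.
\end{proof}

\begin{proposition}\label{P:decagon}
If $\mu$ is saddle connection free and not $X$-invariant, then {\rm(iii)} holds.
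\end{proposition}

\begin{proof}
Since $\mu_t$ is a probability measure, Lemma~\ref{l:stack} gives $n(t)\ge e^{2t}/2$. By
Lemma~\ref{l:cover}, some $\mu'=(x_0)_*\mu$ is $A$-invariant. Therefore
\begin{equation}\label{e:limit}
\mu_t=(a^{-t})_*(-x_0)_*\mu'=(-e^{-t}x_0)_*\mu'\longrightarrow\mu'\qquad\text{as }t\to\infty.
\end{equation}

The two lemmas also give $\mu_t(P_t(N_t))\ge1/(2R)$. Choose a sequence $t\to\infty$ along which
$N_t\to N\in K$. Any closed neighborhood $F$ of $P_\infty(N)$ eventually contains $P_t(N_t)$, so
$\mu'(F)\ge1/(2R)$ by \eqref{e:limit}. Shrinking $F$, we find that $\mu'(GN)\ge1/(2R)$.

The measure $\mu'$ is $U$-invariant and ergodic, because $x_0$ commutes with $U$. So it is carried by
$GN\cong G/\Gamma$, where the stabilizer $\Gamma$ is discrete by (L1). It is not carried by a periodic
$U$-orbit, since it is $A$-invariant and $a^t$ multiplies periods of $U$-orbits by $e^{2t}$. By (C),
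$N$ is a lattice surface and $\mu'$ is Haar measure on its orbit. By (L3), $N$ does not cover a torus,
so $\mu'=\nu_{10}$ by (D).
\end{proof}

\section{Stabilizer contains $UX$: Lebesgue}\label{S:UX}

\begin{proposition}\label{P:flat}
If $\mu$ is saddle connection free and $X$-invariant, then $\mu=\nu$.
\end{proposition}

\begin{proof}
For $h=(r,x)$ write $hN=u^r(x,0)N$. By (L1),
$$(s,c,y,h)\longmapsto a^sv^c(0,y)\,hN$$
is another system of coordinates near $N$. By (L4) and compactness there are $\rho,\kappa>0$ such
that, for all $N\in K$, this map is injective on $[-\rho,\rho]^5$ and pulls $\nu$ back to at least
$\kappa$ times normalized Lebesgue measure on that cube.

Fix $t\ge0$. Since $A$ normalizes $UX$, the measure $\mu_t$ is $UX$-invariant. So for every $h$,
$$\mu_t\{\,N\in K : hN\in a^{-t}C\,\}>1/2.$$
By Fubini's theorem there is an $N\in K$ such that $hN\in a^{-t}C$ for at least half of all
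$h\in[-\rho,\rho]^2$. Let $Z_t$ be the set of points $a^sv^c(0,y)hN$ with $h$ of this kind and
$|s|,|c|,|y|\le\rho$. Then $\nu(a^tZ_t)=\nu(Z_t)\ge\kappa/2$, and every point of $a^tZ_t$ has the form
$$a^sv^{e^{-2t}c}\,(0,e^{-t}y)\,M\qquad\text{with }M\in C\text{ and }|s|,|c|,|y|\le\rho.$$

Thus every neighborhood of the compact set $C'=a^{[-\rho,\rho]}C$ contains $a^tZ_t$ for large $t$,
and so $\nu(C')\ge\kappa/2$. By (B), $\nu$ is ergodic for $U$. Hence some point $a^sM$ with $M\in C$
is generic for $\nu$. Since $A$ normalizes $U$ and preserves $\nu$, the point $M$ is generic for
$\nu$ too. It is also generic for $\mu$, so $\mu=\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
By Propositions~\ref{P:tori}--\ref{P:flat}, either $\mu=\nu$ or one of (ii)--(v) holds.

An $A$-invariant probability measure is saddle connection free. Indeed, the length of the shortest
horizontal saddle connection is multiplied by $e^t$ under $a^t$, so it must be infinite almost
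everywhere. A measure as in (v) is horizontally invariant and is not saddle connection free. So each
of the three hypotheses excludes (v).

It remains to check the uniqueness in (i). Let $\mu\neq\nu$ be an ergodic $G$-invariant probability
measure on $\cL$. It is saddle connection free, and it is ergodic for $U$ by (B). By
Propositions~\ref{P:decagon} and~\ref{P:flat} and by \eqref{e:limit}, $\mu=\mu_t\to\nu_{10}$. So the
support of $\mu$ is a three-dimensional closed orbit, and is not $\cL$.
\end{proof}

\begin{thebibliography}{SSWY}

\bibitem[BSW]{BSW} M. Bainbridge, J. Smillie and B. Weiss, \emph{Horocycle dynamics: new invariants and
eigenform loci in the stratum $\cH(1,1)$}, Mem. Amer. Math. Soc. 280 (2022), no. 1384.

\bibitem[Ca]{Ca} K. Calta, \emph{Veech surfaces and complete periodicity in genus two}, J. Amer. Math.
Soc. 17 (2004), 871--908.

\bibitem[CW]{CW} K. Calta and K. Wortman, \emph{On unipotent flows in $\cH(1,1)$}, Ergodic Theory Dynam.
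Systems 30 (2010), 379--398; arXiv:math/0702238.

\bibitem[CWY]{CWY} J. Chaika, B. Weiss and F. Ygouf, \emph{Horocycle dynamics in rank one invariant
subvarieties I: weak measure classification and equidistribution}, arXiv:2301.12419.

\bibitem[Da]{Da} S. G. Dani, \emph{Invariant measures of horospherical flows on noncompact homogeneous
spaces}, Invent. Math. 47 (1978), 101--138.

\bibitem[EMM]{EMM} A. Eskin, J. Marklof and D. W. Morris, \emph{Unipotent flows on the space of branched
covers of Veech surfaces}, Ergodic Theory Dynam. Systems 26 (2006), 129--162.

\bibitem[EM]{EM} A. Eskin and M. Mirzakhani, \emph{Invariant and stationary measures for the $SL(2,\RR)$
action on moduli space}, Publ. Math. IH\'ES 127 (2018), 95--324.

\bibitem[MT]{MT} G. A. Margulis and G. M. Tomanov, \emph{Invariant measures for actions of unipotent groups
over local fields on homogeneous spaces}, Invent. Math. 116 (1994), 347--392.

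\bibitem[Mc1]{Mc1} C. T. McMullen, \emph{Billiards and Teichm\"uller curves on Hilbert modular surfaces},
J. Amer. Math. Soc. 16 (2003), 857--885.

\bibitem[Mc2]{Mc2} C. T. McMullen, \emph{Dynamics of $SL_2(\RR)$ over moduli space in genus two}, Ann. of
Math. 165 (2007), 397--456.

\bibitem[Mc3]{Mc3} C. T. McMullen, \emph{Teichm\"uller curves in genus two: torsion divisors and ratios of
sines}, Invent. Math. 165 (2006), 651--672.

\bibitem[MW]{MW} Y. Minsky and B. Weiss, \emph{Nondivergence of horocyclic flows on moduli space}, J. Reine
Angew. Math. 552 (2002), 131--177.

\bibitem[Moo]{Moo} C. C. Moore, \emph{Ergodicity of flows on homogeneous spaces}, Amer. J. Math. 88 (1966),
154--178.

\bibitem[Mor]{Mor} D. W. Morris, \emph{Ratner's Theorems on Unipotent Flows}, University of Chicago Press,
2005.

\bibitem[Ra1]{Ra1} M. Ratner, \emph{On measure rigidity of unipotent subgroups of semisimple groups}, Acta
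Math. 165 (1990), 229--309.

\bibitem[Ra2]{Ra2} M. Ratner, \emph{Raghunathan's conjectures for $SL(2,\RR)$}, Israel J. Math. 80 (1992),
1--31.

\bibitem[SSWY]{SSWY} J. Smillie, P. Smillie, B. Weiss and F. Ygouf, \emph{Horospherical dynamics in invariant
subvarieties}, arXiv:2303.07188.

\bibitem[So]{So} O. N. Solan, \emph{On Forni's conjecture for horocycle invariant measures}, arXiv:2612.43621.

\end{thebibliography}

\end{document}
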